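# Exact exponent of the spin-flip scattering rate in the quantum Hall regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent of the spin-orbit scattering length $L_{so}$ for electrons drifting in the Gaussian random potential of remote donors. The exponent is set by the shortest imaginary time in which a drift trajectory can leave the domain of analyticity of the potential. We prove that a fluctuation with a straight trajectory is optimal among all two-dimensional fluctuations, and we obtain matching upper and lower bounds on the logarithm of the frequency-averaged rate. The coefficient in the law $\ln L_{so}\simeq\eta(\mathcal E_\Delta/\mathcal E_t)^{2/3}$ satisfies $1.783<\eta<1.785$, which rules out the earlier bound $\eta\lesssim1.5$. The crossover to the Born regime in a homogeneous electric field is also obtained.

## I. INTRODUCTION

An electron in a quantizing magnetic field and a smooth random potential can reverse its spin elastically only if its drift motion has a harmonic at the Zeeman frequency. For large Zeeman splitting this harmonic is exponentially weak. The resulting spin-orbit (SO) scattering length $L_{so}$ controls the equilibration of spin-split edge channels and the mixing of Zeeman levels in the bulk.

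Three electric fields enter the problem: the rms random field $\mathcal E_t$, the homogeneous field $\mathcal E_0$, and $\mathcal E_\Delta=4\Delta d/e\lambda^2$. Here $2\Delta$ is the Zeeman splitting, $d$ the spacer width, and $\lambda$ the magnetic length. The Born approximation [1] gives $L_{so}^{-1}\propto\exp(-\mathcal E_\Delta/\mathcal E_0)$. Polyakov [2] argued that at small $\mathcal E_0$ rare fluctuations with a strong field dominate, so that

$$L_{so}^{-1}\propto\exp\left[-\eta\,(\mathcal E_\Delta/\mathcal E_t)^{2/3}\right],\tag{1}$$

and gave $\eta\simeq1.5$ as a variational estimate and an upper bound. Measurements of edge-channel equilibration support the picture of rare scatterers [3]. Related exponentially weak processes govern the nonadiabatic diffusion of cyclotron orbits [4], which has been treated by the same optimum-fluctuation method [5].

Three questions about Eq. (1) have, to our knowledge, remained open. First, Ref. 2 assumes that the trajectory is straight inside the fluctuation, and tests this against one competitor, the saddle point. Second, the method does not exclude cancellations in the oscillatory amplitude, nor does it control the fluctuations around the optimum. Third, the variational equation was not solved, so neither $\eta$ nor the crossover in $\mathcal E_0$ is known.

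We settle these questions within the drift model of Ref. 2. For the rate averaged over an arbitrarily small relative interval of Zeeman energies, we prove that

$$\ln L_{so}\simeq\left(\frac{\mathcal E_\Delta}{\mathcal E_t}\right)^{2/3}\Phi\!\left(\frac{\mathcal E_0}{\mathcal E_\Delta^{1/3}\mathcal E_t^{2/3}}\right),\qquad 1.783<\eta=\Phi(0)<1.785 .\tag{2}$$

The function $\Phi$ is defined exactly by a one-dimensional variational problem, and an algebraic formula gives it to within $1.1\%$. Thus the power $2/3$ is correct, whereas the bound on $\eta$ is not. The idea of an optimum fluctuation, and its stationarity equation for a straight path, are due to Ref. 2. What we add is global optimality, the two-sided asymptotics, and the evaluation of $\Phi$.

Section II expresses $L_{so}$ through the spectrum of the drift velocity. In Sec. III we find the fluctuation with the shortest escape time, and in Sec. IV we show that it determines the rate. The exponent is evaluated in Sec. V.

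## II. SPIN FLIPS AND DRIFT MOTION

We measure lengths in units of $d$ and velocities in units of $e\mathcal E_t\lambda^2/\hbar$. The Zeeman frequency is then $\beta/2$, where $\beta=\mathcal E_\Delta/\mathcal E_t$. The guiding center obeys

$$\dot{\boldsymbol\rho}=U\hat{\mathbf y}+\mathbf u(\boldsymbol\rho),\qquad \boldsymbol\rho(0)=0,\qquad U=\mathcal E_0/\mathcal E_t .\tag{3}$$

The field $\mathbf u$ is Gaussian and incompressible, with zero mean and spectral density $8\pi e^{-2k}(\delta_{ij}-k_ik_j/k^2)$. Its longitudinal correlator at separation $w$ is

$$K_\parallel(w)=\frac{4}{R(R+2)}=\int_2^\infty\frac{d\nu(h)}{h^2+w^2},\qquad d\nu=\frac{16}{\pi}\frac{dh}{h\sqrt{h^2-4}},\tag{4}$$

where $R=\sqrt{4+w^2}$. The integral form is verified by substituting $h^2=q^2+4$. Incompressibility fixes the full correlation matrix $K$. For unit vectors $\mathbf n,\mathbf n'$,

$$\mathbf n\cdot K(\mathbf w)\mathbf n'=\int d\nu\,\frac{(\mathbf n\cdot\mathbf n')(h^2+\mathbf w^2)-2(\mathbf n\times\mathbf w)(\mathbf n'\times\mathbf w)}{(h^2+\mathbf w^2)^2}.\tag{5}$$

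Our physical input is the spin-flip amplitude to first order in the SO constant $\alpha$, Eq. (19) of Ref. 2. Written as an integral over time, it is

$$|t_{-+}|=\frac{\alpha m^*d}{\hbar^2}\left|\int dt\,(\dot x-i\dot y)\,e^{i\beta t/2}\right|,\tag{6}$$

with $m^*$ the effective mass. As in Ref. 2, we average over all realizations of the disorder.

The velocity of a particle in a homogeneous incompressible random flow is a stationary process [6]. Let $\sigma(d\omega)$ be the spectral measure of $\dot x-i\dot y$. It is even in $\omega$, because the reflection $x\to-x$ preserves the ensemble and conjugates this process up to a sign. The spin-flip probability per unit length, averaged over Zeeman frequencies in $J=[\beta/2,(1+\epsilon)\beta/2]$, is therefore

$$\frac1{L_{so}}=\frac{1}{L_0}\,\frac{2\pi}{\langle|\dot{\boldsymbol\rho}|\rangle}\,\frac{\sigma(J)}{|J|},\qquad \frac1{L_0}=\left(\frac{\alpha m^*}{\hbar^2}\right)^2d .\tag{7}$$

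Here $\epsilon>0$ is arbitrary but fixed. Everything below follows from Eqs. (3)–(7) without further approximation.

We study $\sigma$ through its moments. Let $\mathbf c_m[\mathbf v]$ be the coefficient of $t^m$ in the solution of $\dot{\boldsymbol\rho}=\mathbf v(\boldsymbol\rho)$, $\boldsymbol\rho(0)=0$. It is a homogeneous polynomial of degree $m$ in the derivatives of $\mathbf v$ at the origin, of orders $0$ to $m-1$. By stationarity,

$$\int\omega^{2m-2}\,d\sigma=(m!)^2\left\langle|\mathbf c_m[U\hat{\mathbf y}+\mathbf u]|^2\right\rangle .\tag{8}$$

Expand $\mathbf u=\sum_j\xi_j\mathbf e_j$ with independent standard Gaussian variables $\xi_j$. A fluctuation $\mathbf f=\sum_jf_j\mathbf e_j$ with real $f_j$ has the action $\|\mathbf f\|^2/2$, where $\|\mathbf f\|^2=\sum_jf_j^2$. For any linear functional $\ell$, the Cauchy–Schwarz inequality gives

$$|\ell(\mathbf f)|^2\le\|\mathbf f\|^2\langle|\ell(\mathbf u)|^2\rangle .\tag{9}$$

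Since $K(\mathbf w)$ is analytic for $|{\rm Im}\,\mathbf w|<2$, both $\mathbf u$ and $\mathbf f$ are analytic in the tube $|{\rm Im}\,\boldsymbol\rho|<1$. By Eq. (9), $\mathbf f$ and its derivatives are bounded by multiples of $\|\mathbf f\|$ in any narrower tube.

## III. OPTIMUM FLUCTUATION

Consider the flow $\kappa\hat{\mathbf y}+\mathbf f$, with $\kappa\ge0$ and $\|\mathbf f\|\le A$. We ask how soon a trajectory that starts in the real plane can leave the tube in imaginary time $t=is$. Write $\boldsymbol\rho=\mathbf a+ir\mathbf n$, with $\mathbf a$ real and $\mathbf n$ a real unit vector. Then

$$\frac{dr}{ds}\le\kappa+M_f(r),\qquad M_f(r)=\sup_{\mathbf a,\mathbf n}\ell_{r\mathbf a\mathbf n}(\mathbf f),\qquad \ell_{r\mathbf a\mathbf n}(\mathbf f)=\mathbf n\cdot{\rm Re}\,\mathbf f(\mathbf a+ir\mathbf n).\tag{10}$$

The function $M_f$ is continuous for $r<1$. It is nonnegative, since $\ell$ changes sign with $\mathbf n$.

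The key fact is that these escape velocities are most strongly correlated along a straight line. With $G(s)=K_\parallel(is)$, we claim that for $0\le r,r'<1$

$$\langle\ell_{r\mathbf a\mathbf n}(\mathbf u)\,\ell_{r'\mathbf a'\mathbf n'}(\mathbf u)\rangle\le C(r,r')\equiv\tfrac12\left[G(r+r')+G(r-r')\right].\tag{11}$$

Equality holds for $\mathbf a=\mathbf a'$, $\mathbf n=\mathbf n'$.

To prove this, note that the left side is the mean of $\mathbf n\cdot K(\mathbf w)\mathbf n'$ over the four points $\mathbf w=\mathbf a-\mathbf a'\pm ir\mathbf n\pm ir'\mathbf n'$. It suffices to treat the upper signs, allowing $r$ and $r'$ to be negative. Choose axes in which $\mathbf n=(\cos\gamma,\sin\gamma)$ and $\mathbf n'=(\cos\gamma,-\sin\gamma)$. Then

$$w_1=b_1+i(r+r')\cos\gamma,\qquad w_2=b_2+i(r-r')\sin\gamma,$$

with real $b_{1,2}$. The integrand of Eq. (5) becomes

$$\frac{Z_1-Z_2}{(Z_1+Z_2)^2},\qquad Z_1=w_1^2+h^2\cos^2\gamma,\qquad Z_2=w_2^2+h^2\sin^2\gamma .\tag{12}$$

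We have

$${\rm Re}\,Z_1\ge2|b_1\cos\gamma|\sqrt{h^2-(r+r')^2},\qquad |{\rm Im}\,Z_1|=2|b_1\cos\gamma|\,|r+r'|,$$

and likewise for $Z_2$, with $b_2\sin\gamma$ and $r-r'$. Hence

$${\rm Re}(Z_1Z_2^*)\ge2|b_1b_2\sin2\gamma|\left[\sqrt{(r^2-r'^2)^2+h^2(h^2-2r^2-2r'^2)}-|r^2-r'^2|\right].$$

This is nonnegative because $h\ge2$, so that $|Z_1-Z_2|\le|Z_1+Z_2|$. Moreover, ${\rm Re}(Z_1+Z_2)\ge h^2-|{\rm Im}\,\mathbf w|^2$. Integration over $h$ gives

$$|\mathbf n\cdot K(\mathbf w)\mathbf n'|\le G(|r\mathbf n+r'\mathbf n'|).\tag{13}$$

Finally, $|r\mathbf n\pm r'\mathbf n'|^2=r^2+r'^2\pm2rr'\,\mathbf n\cdot\mathbf n'$, and $G(s)$ is convex in $s^2$. The sum over the two signs is thus largest at $|\mathbf n\cdot\mathbf n'|=1$, which proves Eq. (11).

For a positive continuous weight $\mu$ on $[0,1]$, define

$$\hat C\mu(r)=\int_0^1C(r,r')\mu(r')\,dr',\qquad Q[\mu]=\int_0^1\mu\,\hat C\mu\,dr .$$

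Apply Eqs. (9) and (11) to a Riemann sum $\sum_j\mu(r_j)\,\delta r\,\ell_{r_j\mathbf a_j\mathbf n_j}$, and take the supremum over each $\mathbf a_j,\mathbf n_j$. In the limit this yields

$$\int_0^1\mu M_f\,dr\le A\sqrt{Q[\mu]} .\tag{14}$$

Since $1/x\ge2\sqrt\mu-\mu x$ for $x>0$, the escape time is bounded below for every fluctuation and every shape of the trajectory:

$$\int_0^1\frac{dr}{\kappa+M_f}\ge\int_0^1(2\sqrt\mu-\kappa\mu)\,dr-A\sqrt{Q[\mu]} .\tag{15}$$

To saturate this bound, we choose $\mu$ by solving

$$F=\frac{A\,\hat C\mu}{\sqrt{Q[\mu]}},\qquad \mu=\frac1{(\kappa+F)^2}.\tag{16}$$

A solution exists for every $A>0$. Indeed, $C$ increases in both arguments, $C\ge1/2$, and $\int_0^1C(1,r')\,dr'=1$. For nonincreasing $\mu$, Chebyshev's integral inequality then gives $\frac12\int\mu\le\hat C\mu\le\int\mu$. Thus Eq. (16) maps the convex set of continuous nondecreasing functions with $A/2\le F\le\sqrt2A$ continuously into itself. The image is equicontinuous, because the increments of $\hat C\mu$ are at most $\max\mu$ times those of the continuous function $\hat C1$. Schauder's theorem provides a fixed point.

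For this solution $\int\mu F=A\sqrt Q$, so the right side of Eq. (15) equals $\int_0^1dr/(\kappa+F)$. The bound is attained by the fluctuation

$$\mathbf f_A(\boldsymbol\rho)=\frac{A}{2\sqrt{Q}}\int_0^1dr\,\mu(r)\left[K(\boldsymbol\rho+ir\hat{\mathbf y})+K(\boldsymbol\rho-ir\hat{\mathbf y})\right]\hat{\mathbf y}.\tag{17}$$

It equals $AQ^{-1/2}\langle\mathbf u\int\mu\,\ell_{r0\hat{\mathbf y}}(\mathbf u)\,dr\rangle$ and so has norm $A$. On the axis $x=0$ it points along the axis, and $\mathbf f_A(0,ir)=F(r)\hat{\mathbf y}$. The trajectory through the origin is therefore straight, $y=ir(s)$ with $dr/ds=\kappa+F(r)$. It follows that the shortest escape time is

$$\tau(A)=\min_{\|\mathbf f\|\le A}\int_0^1\frac{dr}{\kappa+M_f}=\int_0^1\frac{dr}{\kappa+F(r)} .\tag{18}$$

We shall need three properties of this solution.

(i) The inverse time $\theta(A)=1/\tau(A)$, with $\theta(0)=\kappa$, is homogeneous of degree one in $(\kappa,A)$. It is nondecreasing in $A$ and obeys $\kappa+A/2\le\theta\le\kappa+\sqrt2A$. It is also concave in $A$. To see this, insert a convex combination of $\mathbf f_{A_1}$ and $\mathbf f_{A_2}$ in Eq. (18), and use the concavity of the harmonic mean.

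(ii) For any $\|\mathbf f\|\le A$, the imaginary time needed to reach $r=r_0<1$ is at least

$$2\int_0^{r_0}\sqrt\mu\,dr-\int_0^1\mu\,(\kappa+M_f)\,dr\ge(2r_0-1)\,\tau(A).\tag{19}$$

Here we used Eq. (14) and the fact that $\mu$ is nonincreasing. The starting point is arbitrary. Moving first in real and then in imaginary time, we see that every such trajectory is analytic in the strip $|{\rm Im}\,t|<\tau(A)$.

(iii) The optimum trajectory has regularly growing Taylor coefficients. Partial fractions in Eq. (4) give $F(r)=\sum_jF_jr^{2j}$, with

$$F_j=\frac{A}{\sqrt Q}\int_0^1dr'\mu(r')\int\frac{d\nu}{2h}\sum_\pm(h\pm r')^{-2j-1}.\tag{20}$$

These are the moments of a positive measure on $[0,1]$ whose support reaches $1$. They are thus positive and log-convex, and $F_j^{1/j}\to1$. Consequently $r(s)=\sum_{m\ {\rm odd}}y_ms^m$ has positive coefficients.

This series cannot converge at any $s>\tau$. If it did, we would have $r(s)>1$, and $r'(s)=\kappa+\sum_jF_jr(s)^{2j}$ would be infinite inside the disk of convergence. Hence $\limsup y_m^{1/m}\ge\theta$.

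Now fix an odd $q$, and for odd $m$ write $m-1=jq+l$ with $0\le l<q$. Then $j+l$ is even. Keeping a single term in the equation of motion gives $my_m\ge F_{(j+l)/2}\,y_q^{\,j}y_1^{\,l}$. Therefore $\liminf y_m^{1/m}\ge y_q^{1/q}$ for every odd $q$, and so

$$|\mathbf c_m[\kappa\hat{\mathbf y}+\mathbf f_A]|=y_m\ge\theta(A)^me^{-o(m)}\qquad(m\ {\rm odd}).\tag{21}$$

## IV. SPIN-FLIP SCATTERING LENGTH

Put $N=\beta^{2/3}$, $U=\kappa\sqrt N$, and $\mathbf v_N=\kappa\hat{\mathbf y}+\mathbf u/\sqrt N$. We first show that, for odd $m$ with $m/N\to p>0$,

$$\frac1N\ln\left\langle|\mathbf c_m[\mathbf v_N]|^2\right\rangle\to\max_{A\ge0}\left[2p\ln\theta(A)-\frac{A^2}2\right].\tag{22}$$

A typical realization of $\mathbf u$ has infinite action, so we need an estimate that tolerates such perturbations. For each $\delta>0$ there are a compact subset $D$ of the tube and a constant $B$ such that

$$|\mathbf c_m[\kappa\hat{\mathbf y}+\mathbf f+\mathbf g]|\le B\left[(1+\delta)\,\theta(\|\mathbf f\|)+B\,|\mathbf g|_D\right]^m .\tag{23}$$

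Here $\mathbf g$ is any field analytic in the tube, not necessarily real, and $|\mathbf g|_D$ is its maximum modulus on $D$.

By homogeneity we may set the square bracket equal to one. Then $\kappa\le1$, $\|\mathbf f\|\le2$, $\tau\ge1+\delta$, and $|\mathbf g|_D\le1/B$. Define $r_0$ by $(2r_0-1)(1+\delta)=1$. By Eq. (19), the trajectory with $\mathbf g=0$ satisfies $|{\rm Im}\,\boldsymbol\rho|\le r_0$ for $|t|\le1$. Its speed is uniformly bounded there, so it stays in a fixed compact convex set. Take for $D$ a small closed neighborhood of this set. For large $B$, Gronwall's inequality along rays in the $t$ plane keeps the perturbed trajectory in $D$ for $|t|\le1$. Cauchy's estimate then gives Eq. (23).

*Upper bound.* Split $\mathbf u=\mathbf u_<+\mathbf u_>$, where $\mathbf u_<$ contains the first $j_0$ modes. The amplitude $A=\|\mathbf u_<\|/\sqrt N$ has a density proportional to $A^{j_0-1}e^{-NA^2/2}$. By Laplace's method, $N^{-1}\ln\langle\theta(A)^{2m}\rangle$ tends to the right side of Eq. (22).

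By the mean-value property of analytic functions, $|\mathbf u_>|_D^2$ is at most a constant times the integral of $|\mathbf u_>|^2$ over a slightly larger compact set. This bound is a positive quadratic form in the $\xi_j$, whose trace $\varepsilon$ tends to zero as $j_0\to\infty$. Jensen's inequality gives $\langle|\mathbf u_>|_D^{2m}\rangle\le(2m-1)!!\,\varepsilon^m\le(2m\varepsilon)^m$.

Combining Eq. (23) with $x+y\le\max[(1+\delta)x,(1+1/\delta)y]$, we obtain

$$\langle|\mathbf c_m[\mathbf v_N]|^2\rangle\le B^2(1+\delta)^{4m}\langle\theta(A)^{2m}\rangle+B^2\left[B^2(1+1/\delta)^2\,\frac{2m\varepsilon}{N}\right]^m .\tag{24}$$

The last term is negligible for large fixed $j_0$. Letting $N\to\infty$ and then $\delta\to0$ proves the upper bound in Eq. (22).

*Lower bound.* We must show that the disorder surrounding the optimum fluctuation cannot cancel its contribution. Fix $A>0$, and let $\mathbf f=\mathbf f_A$, $\theta=\theta(A)$, and $X=\sum_jf_j\xi_j$. Choose $b$ so that the event $\mathcal A=\{|\mathbf u|_D\le b,\ |X|\le b\}$ has probability at least $1/2$. The shift $\xi_j\to\xi_j+\sqrt Nf_j$ in the Gaussian average gives

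$$\langle|\mathbf c_m[\mathbf v_N]|^2\rangle\ge e^{-NA^2/2-b\sqrt N}P,\qquad P=\left\langle1_{|X|\le b}\,|\mathbf c_m[\mathbf v_N+\mathbf f]|^2\right\rangle .\tag{25}$$

Now multiply the surrounding disorder by a complex number $\zeta$, and define

$$H(\zeta)=\ln\left\langle1_{\mathcal A}\,\left|\mathbf c_m\!\left[\kappa\hat{\mathbf y}+\mathbf f+\zeta\mathbf u/\sqrt N\right]\right|^2\right\rangle .$$

This is the logarithm of the squared norm of a vector-valued polynomial in $\zeta$, and is therefore subharmonic. We have three estimates for it.

At the origin, Eq. (21) gives $H(0)\ge2m\ln\theta-o(N)$.

In the disk $|\zeta|\le(\delta\theta/Bb)\sqrt N$, Eq. (23) gives $H\le H_1=2m\ln[(1+2\delta)\theta]+2\ln B$.

On the real segment $1-N^{-2}\le\zeta\le1$, the maximum $H_2$ of $H$ obeys $H_2\le\ln P+O(1)$. To see this, replace $1_{\mathcal A}$ by the larger quantity $1_{|\zeta X|\le b}$. The averaged expression then depends on $\zeta\xi$ only through its projection on a subspace of dimension $n\le m(m+1)+1$. In that subspace the density of $\zeta\xi$ is at most $\zeta^{-n}=O(1)$ times the density of $\xi$.

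The two-constants argument of potential theory [7] connects these estimates. The function

$$\ln|z+\sqrt{z^2-1}|,\qquad z=1+2N^2(\zeta-1),$$

vanishes on the segment and is positive and harmonic outside it. It equals $2\ln N+O(1)$ at the origin and $\frac52\ln N+O(1)$ on the boundary of the disk. By the maximum principle,

$$H(0)\le H_2+\left[\tfrac45+o(1)\right](H_1-H_2).\tag{26}$$

Consequently $\ln P\ge2m\ln\theta-8m\ln(1+2\delta)-o(N)$. Inserting this in Eq. (25), letting $\delta\to0$, and maximizing over $A$ completes the proof of Eq. (22).

*From moments to the spectrum.* We use the exponential tilting familiar from the Gärtner–Ellis theorem [8]. Let $\Omega=|\omega|/N^{3/2}$, so that the Zeeman frequency corresponds to $\Omega=1/2$, and let $S_m=\int\Omega^{2m-2}d\sigma$. Equations (8) and (22), with Stirling's formula, give

$$\frac{\ln S_m}{N}\to\Lambda(p)=\max_{\Omega>0}\left[2p\ln\Omega-I(\Omega)\right],\qquad I(\Omega)=\min_A\left[\frac{A^2}2+2\Omega\,\tau(A)\right].\tag{27}$$

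We have used $2p\ln(p/e\tau)=\max_\Omega(2p\ln\Omega-2\Omega\tau)$.

By property (i), the maximum in Eq. (22) is attained at a unique $A_p$, which is continuous and nondecreasing in $p$. The maximum in Eq. (27) is then at $\Omega_p=p\,\theta(A_p)$, and $\Lambda'(p)=2\ln\Omega_p$. As $p$ varies, $\Omega_p$ takes every positive value.

Chebyshev's inequality immediately gives $\sigma(\Omega\ge\Omega_p)\le e^{-NI(\Omega_p)+o(N)}$. For the converse, consider the probability measure $\Omega^{2m-2}d\sigma/S_m$. For any $p'>p$, its weight above $e^\delta\Omega_p$ is at most

$$\exp\left\{N\left[\Lambda(p')-\Lambda(p)-(p'-p)(\Lambda'(p)+2\delta)+o(1)\right]\right\}.$$

This tends to zero if $p'$ is close to $p$. The weight below $e^{-\delta}\Omega_p$ vanishes in the same way, with $p'<p$. Hence $\sigma$ assigns to the interval $|\ln(\Omega/\Omega_p)|<\delta$ a weight of at least $e^{-N[I(\Omega_p)+2p\delta+o(1)]}$.

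The function $I$ is concave and therefore continuous. Taking $\Omega_p$ just above $1/2$, and recalling that $\sigma$ is even, we find $\ln\sigma(J)=-N[I(1/2)+o(1)]$. The remaining factors in Eq. (7) are powers of $\beta$. We thus arrive at the main result: for $\beta\to\infty$ at fixed $\kappa=U\beta^{-1/3}\ge0$,

$$\ln\frac{L_{so}}{L_0}=\beta^{2/3}\left[\Phi(\kappa)+o(1)\right],\qquad \Phi(\kappa)=\min_A\left[\frac{A^2}2+\tau(A)\right],\tag{28}$$

with $\tau(A)$ given by Eqs. (16) and (18).

It is enough that $U\beta^{-1/3}$ tends to $\kappa$. The difference can be included in $\mathbf g$ in Eq. (23). It changes $y_m$ only by a factor $e^{o(m)}$, since $y_m$ is a polynomial of degree at most $m$ in $\kappa+F_0>0$ with nonnegative coefficients.

## V. VALUE OF THE EXPONENT

At $\kappa=0$ we have $\tau(A)=\tau_*/A$, where $\tau_*=\tau(1)$. Therefore $\eta=\frac32\tau_*^{2/3}$. Any trial weight bounds $\tau_*$ from both sides:

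$$\frac{\left(\int_0^1\sqrt\mu\,dr\right)^2}{\sqrt{Q[\mu]}}\le\tau_*\le\sqrt{Q[\mu]}\int_0^1\frac{dr}{\hat C\mu(r)} .\tag{29}$$

The left inequality is Eq. (15), optimized over the normalization of $\mu$. The right one follows by using Eq. (17) as a trial fluctuation in Eq. (18).

We take $\mu=1-r^2/2$, for which $\int_0^1\sqrt\mu\,dr=(2+\pi)/(4\sqrt2)$. The other integrals become elementary with $s=\sin\vartheta$, since $G(2s)\,ds=d\vartheta/(1+\cos\vartheta)$. Extending $\mu$ evenly to $[-1,1]$ and integrating at fixed $|r-r'|=2s$, we get

$$\begin{aligned}Q&=\int_0^1ds\,G(2s)\left(\frac{43}{30}-\frac s2-\frac{10s^2}3+\frac{8s^3}3-\frac{4s^5}{15}\right)\\&=\frac{539}{90}-\frac{5\pi}3-\frac{\ln2}2=0.406327\ldots\end{aligned}\tag{30}$$

This gives $\tau_*>1.2960$. For the upper bound we need

$$\hat C\mu=\left(1-\frac{r^2}2\right)\left(\tan\frac{\vartheta_+}2+\tan\frac{\vartheta_-}2\right)+2r\ln\frac{1+\cos\vartheta_-}{1+\cos\vartheta_+}-2(\vartheta_++\vartheta_--1),\tag{31}$$

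where $\sin\vartheta_\pm=(1\pm r)/2$.

Kaluza's theorem [9] states that if a power series has positive log-convex coefficients, then all coefficients of its reciprocal after the first are nonpositive. By Eq. (20), it applies to $\hat C\mu$ as a series in $r^2$. The Gauss–Legendre rule never overestimates the integral of an even power, so it gives an upper bound on $\int dr/\hat C\mu$. For an even integrand, the six-point rule requires only three values of Eq. (31):

| $r$ | weight | $\hat C\mu(r)$ |
|---|---|---|
| 0.238619 | 0.467914 | 0.44832 |
| 0.661209 | 0.360762 | 0.50438 |
| 0.932470 | 0.171324 | 0.62048 |

They yield $\int_0^1dr/\hat C\mu<2.03512$. Altogether,

$$1.2960<\tau_*<1.2973,\qquad 1.783<\eta<1.785 .\tag{32}$$

The origin of the smaller value in Ref. 2 can be identified. There the phase is integrated from $y=0$ to $y=2i$. For a real fluctuation, the amplitude and its complex conjugate together involve the path from $-i$ to $i$. The stationarity equation, Eq. (24) of Ref. 2, is insensitive to this shift and is equivalent to our Eq. (16) at $\kappa=0$. The trial function $K_\parallel(y)$, however, was centered at the end of the path. After the shift it is no longer a real fluctuation, and so it provides no bound.

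Explicitly, this trial function gives $\frac32(c/\sqrt2)^{2/3}$ for the coefficient. The path of Ref. 2 corresponds to $c=\frac12\int_0^2dr/G=\pi/4+2/3$, which reproduces the value $1.53$. The correct path has $c=\int_0^1dr/G$ and gives $1.81$, consistent with Eq. (32).

We turn to the crossover at finite $\kappa$. Let $g^2=Q[1]=2(1-\ln2)$. Then

$$\kappa+A/\tau_*\le\theta(A)\le\kappa+gA .\tag{33}$$

The right inequality is Eq. (15) with the best constant $\mu$. The left one follows by using the $\kappa=0$ optimum as a trial fluctuation, since the harmonic mean is superadditive.

Replacing $\theta$ by $\kappa+gA$ in Eq. (28) gives a lower bound $\Phi_0$ on $\Phi$. If instead we use the left side of Eq. (33), and multiply the minimizing $A$ by $(g\tau_*)^{1/3}$, each term increases by at most a factor $(g\tau_*)^{2/3}<1.011$. Hence, for all $\kappa\ge0$,

$$\Phi_0\le\Phi<1.011\,\Phi_0,\qquad \Phi_0=\frac{3z-\kappa}{2z^2},\qquad z^2(z-\kappa)=2(1-\ln2),\tag{34}$$

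where $z$ is the positive root.

At large $\kappa$, the trial profile $F=\kappa^{-2}\hat C1$ matches the lower bound up to $O(\kappa^{-7})$. Therefore

$$\beta^{2/3}\Phi=\frac{\mathcal E_\Delta}{\mathcal E_0}-(1-\ln2)\frac{\mathcal E_\Delta^2\mathcal E_t^2}{\mathcal E_0^4}+\ldots\tag{35}$$

These are the Born exponent and its first correction, Eq. (22) of Ref. 2. The agreement confirms that the difference in $\eta$ is not a matter of normalization.

## VI. CONCLUSION

We have determined the exponent of the SO scattering length in the Gaussian drift model, Eq. (28). Inequality (11) shows that no curved trajectory, vortex, or saddle point does better than the straight optimum fluctuation. The lower bound of Sec. IV shows that the contribution of this fluctuation survives disorder averaging. At zero homogeneous field the exponent is about $19\%$ larger than the previous estimate, so spin flips are exponentially rarer than that estimate implies. Equation (34) covers the whole crossover to the Born regime.

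The result has logarithmic accuracy, and we have not determined the prefactor. It refers to the ensemble mean over a small interval of Zeeman energies, and not to an individual trajectory. Its physical range is that of the model: the donor density fluctuations must be Gaussian, the SO-induced splitting must be small compared with $\Delta$, and the two spin states must overlap within the optimum fluctuation [2]. Screening changes the correlator (4), and whether a straight trajectory remains optimal in that case is an open question.

## References

1. A. V. Khaetskii, Phys. Rev. B **45**, 13777 (1992).
2. D. G. Polyakov, Phys. Rev. B **53**, 15777 (1996); arXiv:cond-mat/9511123.
3. Y. Acremann, T. Heinzel, K. Ensslin, E. Gini, H. Melchior, and M. Holland, arXiv:cond-mat/9809010.
4. M. M. Fogler, A. Yu. Dobin, V. I. Perel, and B. I. Shklovskii, Phys. Rev. B **56**, 6823 (1997).
5. A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Phys. Rev. Lett. **80**, 2429 (1998); F. Evers, A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Phys. Rev. B **60**, 8951 (1999).
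6. S. C. Port and C. J. Stone, J. Appl. Probab. **13**, 498 (1976).
7. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, Cambridge, 1995).
8. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, New York, 1998), Sec. 2.3.
9. T. Kaluza, Math. Z. **28**, 161 (1928).
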